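\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\rSk}{\widetilde{\operatorname{Sk}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\BSPL}{\mathrm{BSPL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hZ}{\widehat{Z}}

\title{Unitary Alterfold TQFT without Complete Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu constructed a unitary $n+1$ alterfold TQFT from a functional on labelled stratified $n$-spheres which is reflection positive, homeomorphic invariant and $k$-finite for every $0\leq k\leq n$. We reach the same conclusion assuming $k$-finiteness only for $k=n$, for $k\leq (n+1)/2$ and for $k\equiv n+1 \pmod 4$. Given finiteness up to the middle dimension, we show that the TQFT exists if and only if there is a positive functional on the double of a handlebody carrying the rational Pontryagin classes. Counterexamples with infinitely many colours show that no condition with $1\leq k\leq (n+1)/2$ can be omitted, and neither can the condition $k=n-3$.
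\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much finiteness is needed to construct a unitary topological quantum field theory (TQFT) from a functional on the $n$-sphere. We show that infinitely many simple morphisms can be allowed in all degrees above the middle dimension, except the degrees complementary to those of the Pontryagin classes.

The state sums of Turaev and Viro \cite{TV92} and of Douglas and Reutter \cite{DR18} are finite sums over simple morphisms. Walker gave such a state sum in every dimension \cite{Wal06,Wal21}. Liu \cite{Liu24} started instead from a linear functional $Z$ on labelled stratified $n$-spheres. His main theorem produces a unitary $n+1$ alterfold TQFT under three conditions:
\begin{enumerate}
\item (RP) reflection positivity;
\item (HI) homeomorphic invariance;
\item (CF) complete finiteness, that is, $k$-finiteness for all $0\leq k\leq n$.
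\end{enumerate}
Here $n$-finiteness says that the pairing of two hemispheres has finite rank. For $k<n$, $k$-finiteness says that there are finitely many classes of indecomposable $k$-morphisms with any given boundary.

The later general constructions of Wesley \cite{Wes26} and of Feng and Liu \cite{FL26a} also start from finite data. Feng and Liu \cite{FL26b} treat one $S^3$ functional which is not $1$-finite. Their theory needs an embedded graph, restricts the cobordisms and has infinite dimensional state spaces.

We keep the conclusion of Liu's theorem. Call $Z$ \emph{extendable} if for every $\zeta>0$ there is a unitary $n+1$ alterfold TQFT whose partition function satisfies
\begin{equation}\label{Equ: ball}
\hZ(D^{n+1},\ell)=\zeta Z(\ell).
\end{equation}
As in \cite{Liu24}, the theory is defined on all oriented PL cobordisms, takes values in finite dimensional Hilbert spaces, and ignores the $A$-coloured part of an alterfold.

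\begin{theorem}\label{Thm: main}
Suppose $Z$ satisfies {\rm (RP)} and {\rm (HI)}, and is $k$-finite for those $0\leq k\leq n$ with
\[
k=n,\qquad\text{or}\qquad k\leq \frac{n+1}{2},\qquad\text{or}\qquad k\equiv n+1 \pmod 4 .
\]
Then $Z$ is extendable.
\end{theorem}

For $n\leq 3$ this is Liu's theorem. For every $n\geq4$ the hypothesis is strictly weaker than (CF). It omits $k=n-1$, also $k=n-2$ when $n\geq 6$, and about $3n/8$ of the conditions in general.

The conditions modulo $4$ are used only to find a \emph{test manifold} (Definition~\ref{Def: test}). This is a handlebody which approximates $\BSPL$ rationally and whose double carries a reflection positive functional. For $n\leq 7$ the disc is one. Its existence is exactly what is needed above the middle dimension.

\begin{theorem}\label{Thm: criterion}
Let $n\geq 4$. Suppose $Z$ satisfies {\rm (RP)} and {\rm (HI)}, has one class of $0$-morphisms, and is $k$-finite for $k=n$ and for $k\leq (n+1)/2$. Then $Z$ is extendable if and only if it has a test manifold.
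\end{theorem}

One would hope that finiteness up to the middle dimension always suffices. Our proofs allow the top dimensional regions of a stratification to carry colours from an arbitrary set, and in that generality the hope fails for every $n\geq8$.

\begin{theorem}\label{Thm: sharp}
There are functionals with countably many colours which satisfy {\rm (RP)} and {\rm (HI)} and are not extendable, of each of the following kinds.
\begin{enumerate}
\item For any $n\geq 2$ and $1\leq k\leq (n+1)/2$, one which is $j$-finite for all $j\neq k$.
\item For any $n\geq 8$, one which satisfies all hypotheses of Theorem~\ref{Thm: main} except $(n-3)$-finiteness.
\end{enumerate}
\end{theorem}

Every extendable functional is $n$-finite. So for $n\leq 15$ these results decide, for each $k\geq1$, whether $k$-finiteness is needed. For $n\geq 16$ we do not know whether the conditions $k=n-7,n-11,\dots$ above the middle are needed. Our TQFT depends on choices, and unlike Liu's, its state spaces need not be spanned by boundary vectors.

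The construction runs as follows. We perform the state sum on an $(n+1)$-manifold only until we have just passed the middle dimension. What remains is a thickened complex of small dimension. We embed it in a fixed manifold made from the test manifold. The complement of the embedding again needs only handles of low index, so we can finish the computation there. Finally we sum over the embeddings, which amounts to a finite sum over tangential structures.

Several ideas are borrowed. Building the theory handle by handle, and obtaining a handle map by duality, are due to Walker \cite{Wal06,Wal21}. Our weights imitate the Haar measure of a discrete hypergroup \cite{Jew75}. We use surgery below the middle dimension as in \cite{Wall66,Kre99}, and sums over structures as in \cite{Qui95}. The passage from a positive partition function to a functor follows \cite{MM20,CDMW23,McW26} and rests on the Doplicher--Roberts theorem \cite{DR89}. The vanishing argument in the counterexamples is of the kind used by C\'ordova and Ohmori \cite{CO19}.

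In \S\ref{Sec: skein} we fix the setting. In \S\ref{Sec: moves} we construct surgery moves without global dimensions. In \S\ref{Sec: test} we study test manifolds. In \S\ref{Sec: TQFT} we prove Theorems~\ref{Thm: main} and~\ref{Thm: criterion}, and in \S\ref{Sec: examples} we prove Theorem~\ref{Thm: sharp}.

\section{Skein Modules and Morphisms}\label{Sec: skein}

\subsection{Skein Modules}
Manifolds are compact, oriented and PL. We put $N=n+1$ and $I=[0,1]$, and a bar denotes reflection. Fix local shapes and label spaces as in \cite[\S\S2--4]{Liu24}. Top dimensional regions may carry colours, unrelated to the colours $A$ and $B$ of an alterfold. The setting of \cite{Liu24} is that of one colour.

A \emph{diagram} is a labelled stratified $n$-manifold. The charts of its labels can be shrunk by isotopy, so we treat labels as points. A \emph{field} on a $j$-manifold, $j<n$, is a stratification $x$ such that $x\times D^{n-j}$ is a diagram. It is \emph{constant} if it has one colour and no strata of positive codimension.

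Throughout, $Z$ satisfies (HI) and (RP). Thus $Z(\bar v\cup v)\geq 0$ for every linear combination $v$ of diagrams on $D^n$ with a common boundary. We call $v$ \emph{null} if equality holds.

\begin{definition}
The \emph{skein module} $\Sk(M;b)$ is the span of the diagrams on $M$ with boundary field $b$, modulo isotopy and null vectors in embedded discs. A \emph{collar} on a closed $(n-1)$-manifold $Y$ is a vector in a skein module of $Y\times I$. If $\partial X=\partial X'$, a family of linear maps $\Sk(X;b)\to\Sk(X';b)$ is \emph{natural} if it commutes with gluing collars.
\end{definition}

The gluing theorem \cite{Wal06,MW12} says that $\Sk(X\cup X'')$ is the quotient of $\bigoplus_b\Sk(X;b)\otimes\Sk(X'';\bar b)$ in which collars may pass from one factor to the other. So a natural family can be applied inside any manifold containing $X$.

We use general position in the following form. Given a diagram or field on $Y\times D^s$, triangulate so that strata and labelled points are subcomplexes and the projection to $D^s$ is simplicial. Call $t\in D^s$ \emph{generic} if it lies in an open $s$-simplex. Near a generic fibre, a fibre preserving isotopy straightens the stratification to a product $x_t\times D^s$. If $s\geq2$, two generic points are joined by an arc which avoids the $(s-2)$-skeleton and is transversal to the $(s-1)$-skeleton. Near this arc the stratification straightens to $u\times D^{s-1}$ for a field $u$ on $Y\times I$. Moreover, an isotopy can be cut into isotopies supported in small balls \cite{Hud69}, and a stratification of $Y\times I$ can be cut into layers, each a product outside a small ball of $Y$.

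A \emph{bulk vector} $(W,\ell)$ is an $N$-manifold with $\partial W=M\cup F$ and a diagram $\ell$ on $M$. Its \emph{time boundary} is $(F,\partial\ell)$, and it is \emph{closed} if $F=\emptyset$. Bulk vectors are the $B$-coloured parts of alterfolds, so the TQFTs we consider are functors on bulk vectors.

\begin{lemma}\label{Lem: necessary}
If a unitary TQFT satisfies \eqref{Equ: ball}, then $\hZ(W,\cdot)$ factors through $\Sk(\partial W)$, and $Z$ is $n$-finite.
\end{lemma}
\begin{proof}
A combination $v$ of diagrams on $D^n$, placed on a half ball, gives a state of squared norm $\zeta Z(\bar v\cup v)$. So null vectors give the zero state, and $\Sk(D^n;b)$ embeds in a state space.
\end{proof}

\subsection{Morphisms}
From now on $Z$ is $n$-finite. For a field $x$ on $D^k$, $k<n$, let $E(x)$ be the skein module of $D^k\times D^{n-k}$ with the boundary field of $x\times D^{n-k}$. By \cite[\S5]{Liu24} it is a finite dimensional $C^*$-algebra, commutative if $k\leq n-2$, with a faithful positive trace $\Tr$ given by $Z$. If $x_0$ is the restriction of $x$ to a $k$-ball in $D^k$, or to a $(k-1)$-ball in $\partial D^k$, insertion gives a unital $*$-homomorphism $E(x_0)\to E(x)$. It is central in the second case. We omit it from the notation.

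A \emph{$k$-morphism} is a field $x$ on $D^k$ with a minimal projection $\alpha\in E(x)$. For $k\leq n-2$, two $k$-morphisms $(x,\alpha)$ and $(x',\alpha')$ with the same boundary are \emph{equivalent}, written $\alpha\sim\alpha'$, if $\alpha\alpha'\neq0$ in $E(y)$ for some field $y$ on $D^{k+1}$ with boundary $x\cup\bar x'$. For $k=n-1$ one asks for a nonzero vector on $D^n$ between them. This is the Morita, or annular, equivalence of \cite{Liu24}. The functional is $k$-finite if each boundary has finitely many classes.

Let $k\leq n-2$, let $y$ be as above and let $\gamma\in E(y)$. The \emph{bubble} $L_x(\gamma)\in E(x)$ is the diagram with $x'$ over the centre of $D^{n-k}$, with $y\times S^{n-k-1}$ around it, and with $\gamma$ inserted. By isotopy,
\begin{equation}\label{Equ: bubble}
\Tr(aL_x(\gamma))=\Tr(a\gamma),\qquad a\in E(x).
\end{equation}
If $\gamma=\alpha\alpha'\neq 0$, this gives $L_x(\gamma)=\frac{\Tr\gamma}{\Tr\alpha}\alpha$. Thus, by inserting a bubble, we may replace the morphism on a generic $k$-disc by any equivalent one.

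Suppose $Z$ is $0$-finite. Inserting the projection onto one class of $0$-morphisms at a generic point defines a summand of $Z$. The point does not matter, since adjacent $0$-morphisms are equivalent. Each summand inherits (RP), (HI) and $k$-finiteness. If all summands are extendable, then so is $Z$, by taking the direct sum of the TQFTs. So in \S\S\ref{Sec: moves}--\ref{Sec: TQFT} \emph{we assume that there is one class of $0$-morphisms}.

Fix a $0$-morphism $p$. Let $\Omega$ denote the constant diagram with $p$ inserted in each component, on any manifold. Using bubbles, we can make any skein equal to $\Omega$ on a prescribed interior disc. In particular $\Sk(S^n)=\mathbb{C}\Omega$, and $Z(\Omega)=\Tr p>0$.

\subsection{Handle Decompositions}
A handle decomposition of a cobordism is an alternating sequence of cylinders and handles \cite[Ch.~6]{RS72}. It is \emph{ordered} if the indices do not decrease. The \emph{handle moves} are isotopy of an attaching map (including slides), exchange of two disjointly attached handles, and birth or death of a cancelling pair. Moves of the first two kinds put any decomposition in order. We use the standard PL form of Cerf's theorem, on which \cite{Wal21} also rests: any two ordered decompositions of a cobordism are connected by handle moves through ordered decompositions.

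\section{Surgery Moves}\label{Sec: moves}

A $k$-handle replaces $X_k=S^{k-1}\times D^{N-k}$ by $X'_k=D^k\times S^{n-k}$. The weights of the corresponding move in \cite{Liu24} involve global dimensions, which are sums over morphisms of all higher degrees. We first construct the move without them. In the next two subsections $1\leq k\leq n-2$, $q=n-k$, and $Z$ is $1$-finite and $k$-finite.

\subsection{Weights}
A \emph{base point} of a field $c$ on $S^{k-1}$ is a point $*$ in a top dimensional region. A $k$-morphism $\alpha$ with boundary $c$ determines a $0$-morphism $\alpha_*$ at $*$.

\begin{definition}
Let $(x,\alpha)$ and $(x',\beta)$ be $k$-morphisms with boundary $c$. Removing a small ball around $*$ from the sphere $x\cup\bar x'$ leaves a field $f$ on $D^k$. Let $P\in E(f)$ be the sum of the minimal projections which are equivalent to a morphism with constant field. Put
\[
\nu_*(\alpha,\beta)=\Tr(\alpha\beta P),\qquad w_*(\alpha)=\Tr(\alpha)/\nu_*(\alpha,\alpha).
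\]
\end{definition}

\begin{lemma}\label{Lem: nu}
The number $w_*(\alpha)$ is defined and positive, and $w_*(\alpha)\Tr\alpha$ depends only on the class of $\alpha$. Moreover $\nu_*(\alpha,\beta)=\Tr(\beta)/w_*(\alpha)$ if $\beta\sim\alpha$, and $\nu_*(\alpha,\beta)=0$ otherwise.
\end{lemma}
\begin{proof}
A minimal projection of $E(f)$ lies under $P$ exactly when it is nonzero in $E(y)$ for some field $y$ filling the sphere. So $\nu_*(\alpha,\beta)>0$ exactly when $\alpha\sim\beta$. It remains to show that the symmetric expression $\nu_*(\alpha,\beta)/(\Tr\alpha\Tr\beta)$ depends only on the class of $\alpha$.

Let $\gamma=\alpha_1\alpha_2\neq0$ in $E(y)$. The field $y\cup(\bar x'\times I)$, with a neighbourhood of $*\times I$ removed, joins the two fields $f_1$ and $f_2$. In its algebra $P_1=P_2$, because projections with nonzero product are equivalent. By \eqref{Equ: bubble},
\[
\Tr(\gamma\beta P_i)=\frac{\Tr\gamma}{\Tr\alpha_i}\,\nu_*(\alpha_i,\beta),\qquad i=1,2. \qedhere
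\]
\end{proof}

Let $u$ be a field on $S^{k-1}\times I$ from $c$ to $c'$, constant near $*\times I$. Let $(x,\alpha)$ and $(x',\alpha')$ have boundaries $c$ and $c'$. Define the projections
\begin{equation}\label{Equ: e}
e=\sum_{\beta\leq\alpha,\ \beta\sim\alpha'}\beta\in E(x\cup u),\qquad
e'=\sum_{\beta'\leq\alpha',\ \beta'\sim\alpha}\beta'\in E(\bar u\cup x').
\end{equation}
Apply Lemma~\ref{Lem: nu} to the two splittings of the sphere $x\cup u\cup\bar x'$. This gives
\begin{equation}\label{Equ: balance}
\Tr(e)/w_*(\alpha')=\Tr(\alpha\alpha'P)=\Tr(e')/w_*(\alpha).
\end{equation}

\begin{lemma}\label{Lem: base point}
There is a positive function $\rho$ on $0$-morphisms such that $w(\alpha):=\rho(\alpha_*)w_*(\alpha)$ does not depend on the base point.
\end{lemma}
\begin{proof}
For a $1$-morphism $g$, let $\Delta(g)$ be the ratio $w_-/w_+$ for the $k$-morphism $g\times D^{k-1}$, with base points at the two ends of $g$. We claim that $\Delta$ is a class function, and that $\Delta(g)=\Delta(g_1)\Delta(g_2)$ whenever $g$ is a minimal projection under a composite $g_1g_2$.

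Suppose $k\geq2$. Let $*$ and $*'$ be base points for a $k$-morphism $\alpha'$, and let $g$ be the $1$-morphism it determines on a generic boundary arc from $*$ to $*'$. The field of $\alpha'$ is obtained from that of $\alpha=g\times D^{k-1}$ by attaching a field $u$ which is constant along both base points. The projections \eqref{Equ: e} do not involve the base point, and $e\neq0$. So \eqref{Equ: balance} gives
\begin{equation}\label{Equ: ratio}
w_*(\alpha')/w_{*'}(\alpha')=\Delta(g).
\end{equation}
Three base points on one arc now give multiplicativity. Taking $\alpha'=\beta\times D^{k-2}$, for a $2$-morphism $\beta$ between $g$ and $g'$, gives $\Delta(g)=\Delta(g')$.

Suppose $k=1$. Then \eqref{Equ: ratio} is the definition, and $\Delta$ is a class function by Lemma~\ref{Lem: nu}. Place $g_1$, $g_2$ and $g_3=\bar g$ around a circle. Let $t_i$ be the trace of the part of $g_{i+1}g_{i+2}$ equivalent to $\bar g_i$, so that $t_3>0$. Puncturing the circle between $g_i$ and $g_{i+1}$, equation \eqref{Equ: balance} reads $t_i/w_+(g_i)=t_{i+1}/w_-(g_{i+1})$. The product of the three equations gives $\Delta(g_1)\Delta(g_2)\Delta(\bar g)=1$. Since $\Delta(\bar g)=\Delta(g)^{-1}$, the claim follows.

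A composite at a $0$-morphism $p'$ has trace $\Tr g_1\Tr g_2/\Tr p'\neq0$. So the values of $\Delta$ on loops at a given $0$-morphism are closed under multiplication. They form a finite set of positive numbers, by $1$-finiteness, so they all equal $1$. Hence $\Delta(g)$ depends only on the ends of $g$. Put $\rho(p')=\Delta(g)$ for any $g$ from $p$ to $p'$, and apply \eqref{Equ: ratio}.
\end{proof}

\subsection{Moves in Finite Degrees}
For a $k$-morphism $(x,\alpha)$ with boundary $c$, let $[\alpha]$ be the diagram $x\times S^q$ with $\alpha$ inserted. These vectors span $\Sk(X'_k;c\times S^q)$, as one sees by cutting along a generic $k$-disc. The vector $[\alpha]/\Tr\alpha$ depends only on the class of $\alpha$, since a bubble can be pushed across $S^q$. So the finite sum over representatives
\[
\omega_c=\sum_\alpha w(\alpha)[\alpha]
\]
is independent of their choice. Write $1_c=c\times D^{q+1}$.

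\begin{proposition}\label{Prop: move}
There is a natural family $T_k:\Sk(X_k;b)\to\Sk(X'_k;b)$ with $T_k(1_c)=\omega_c$.
\end{proposition}
\begin{proof}
Given a diagram on $X_k$, straighten it near a generic $t\in D^{q+1}$, and replace the resulting copy of $1_c$ by $\omega_c$. We identify the manifolds obtained for different $t$ by translating the hole. It suffices to show that the result is independent of $t$. Indeed, every relation is generated by relations in small balls, and we may choose the fibre away from such a ball, or away from a collar.

Two choices of $t$ are joined by an arc carrying a field $u$ from $c$ to $c'$. After an isotopy, $u$ is a composite of two fields, each constant along some segment $*\times I$. So we may assume this of $u$ itself.

For $a\in E(x\cup u)$, let $S(a)$ be the diagram obtained by filling a hole at the $c$-end with $x\times S^q$ and inserting $a$. Define $S'(a')$ in the same way at the $c'$-end. We must show that
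\begin{equation}\label{Equ: slide}
\sum_\alpha w(\alpha)S(\alpha)=\sum_{\alpha'}w(\alpha')S'(\alpha').
\end{equation}
If $y$ fills the sphere $x\cup u\cup\bar x'$ and $\gamma\in E(y)$, then
\[
S(L_{x\cup u}\gamma)=S'(L_{\bar u\cup x'}\gamma),
\]
since both sides are the diagram $x\times D^q\cup y\times S^{q-1}\cup x'\times D^q$ with $\gamma$ inserted.

Fix representatives $\alpha$ and $\alpha'$. By the definition of $P$, the projection $\alpha\alpha'P$ is a sum of bubbles of elements $\gamma_i\in E(y_i)$, where each $y_i$ fills this sphere. For a minimal projection $\beta\in E(x\cup u)$ we have $\sum_i\Tr(\beta\gamma_i)=\Tr(\beta\alpha\alpha'P)$. By \eqref{Equ: bubble} and Lemma~\ref{Lem: nu}, and by symmetry,
\[
\sum_iL_{x\cup u}\gamma_i=e/w_*(\alpha'),\qquad \sum_iL_{\bar u\cup x'}\gamma_i=e'/w_*(\alpha),
\]
with $e,e'$ as in \eqref{Equ: e}. Hence $w_*(\alpha)S(e)=w_*(\alpha')S'(e')$. Both sides vanish unless $\alpha_*=\alpha'_*$, so we may replace $w_*$ by $w$. Summing over $\alpha$ and $\alpha'$ gives \eqref{Equ: slide}.
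\end{proof}

\begin{proposition}\label{Prop: unique}
A natural family $T:\Sk(X_k;b)\to\Sk(X'_k;b)$ is determined by $\tau(T)=Z(\bar\Omega\cup T\Omega)$, and $\tau(T_k)>0$. Consequently $T_k$ is independent of the parametrization of the handle, and it commutes with reflection.
\end{proposition}
\begin{proof}
We have $\tau(T_k)=\sum w(\alpha)\Tr\alpha>0$, summing over representatives with boundary $p$. Suppose $\tau(T)=0$. Multiply $T\Omega$ and $T_k\Omega$ by taking the boundary connected sum of the discs $D^k$. The product is obtained by gluing a collar to $T\Omega$. The same collar, glued to $\Omega$ on $X_k$, lies in a disc and gives the scalar $\tau(T_k)/\Tr p$. By naturality, and by exchanging the two factors, $\tau(T_k)T\Omega=\tau(T)T_k\Omega$. So $T\Omega=0$.

Every vector on $X_k$ is a sum of collars glued to vectors $p\delta1_c$. Here $p$ is inserted at a base point, and $\delta$ is a $(k-1)$-morphism on the complement of a small ball around it. If $\delta$ is equivalent to the constant morphism $p$, a bubble makes $p\delta1_c$ a collar glued to $\Omega$, so $T$ kills it. Otherwise $p\delta[\alpha]=0$ for all $\alpha$, and $T(p\delta1_c)=p\delta\,T(1_c)=0$. Thus $T=0$. Finally, reparametrizing or reflecting $T_k$ gives a natural family with the same value of $\tau$.
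\end{proof}

For a $0$-handle we put $T_0(1)=\Omega\in\Sk(S^n)$.

Positivity will always come from the following formula. Let $v\in\Sk(M;b)$ and $v'\in\Sk(M';b)$, with $\partial M=\partial M'$. Thicken a copy of $S^{k-1}\times D^q$ in this common boundary, the \emph{mirror}, to a copy of $X_k$ in $\bar M'\cup M$. Choose the generic fibre in the mirror and use $\alpha=\alpha^*\alpha$. Then
\begin{equation}\label{Equ: mirror}
T_k(\overline{v'}\cup v)=\sum_\alpha w(\alpha)\,\overline{v'_\alpha}\cup v_\alpha ,
\end{equation}
where $v_\alpha$ is $v$ with an $n$-dimensional $k$-handle labelled by $\alpha$ attached. The move $T_0$ has the same form. For $M=M'=X_k$ the vectors $v_\alpha$ lie on a disc, and
\begin{equation}\label{Equ: form}
Z(\overline{v'}\cup T_kv)=\sum_\alpha w(\alpha)Z(\overline{v'_\alpha}\cup v_\alpha).
\end{equation}

\subsection{The First Move above the Middle}
Until the end of \S\ref{Sec: TQFT} we assume $n\geq4$, we put
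\[
m=\lfloor (n+1)/2\rfloor,\qquad d=n-1-m,
\]
and we assume that $Z$ is $k$-finite for $k\leq m$. Note that $d\geq1$, $d+1\leq m$ and $2d+2\leq n$.

There may be infinitely many $(m+1)$-morphisms. However, an $(m+1)$-handle replaces $X=S^m\times D^{d+1}$ by $X'=D^{m+1}\times S^d$, and the move $T_{d+1}$ goes in the opposite direction. We invert it on a quotient. Put
\[
J(b)=\{y\in\Sk(X';b): Z(\bar z\cup y)=0\text{ for all }z\in\Sk(X;b)\}.
\]
These subspaces are preserved by collars. Their elements become null when $X'$ is embedded in a disc in the standard way.

\begin{proposition}\label{Prop: R}
The form $\langle y',y\rangle=Z(\overline{y'}\cup T_{d+1}y)$ makes $\Sk(X';b)/J(b)$ a finite dimensional Hilbert space. Hence there is a natural family $R:\Sk(X;b)\to\Sk(X';b)/J(b)$ with
\begin{equation}\label{Equ: R}
Z(\bar y\cup T_{d+1}Rz)=Z(\bar y\cup z)\qquad\text{for all }y.
\end{equation}
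It is independent of parametrizations and commutes with reflection.
\end{proposition}
\begin{proof}
By \eqref{Equ: form} the form is positive semidefinite. Its radical consists of the $y$ with all $y_\alpha=0$, so it has finite codimension. It contains $J(b)$. Conversely let $y$ be in the radical and $z\in\Sk(X;b)$. Decompose $z$ into morphisms $\alpha$ along a generic disc $t\times D^{d+1}$. Then $Z(\bar z\cup y)$ is a sum of inner products with vectors $y_\alpha$. These vanish, since any generic fibre and any representatives may be used in \eqref{Equ: form}. So the radical is $J(b)$.

Define $Rz$ by $\langle y,Rz\rangle=Z(\bar y\cup z)$. This determines $Rz$ uniquely, so $R$ inherits its remaining properties from $T_{d+1}$.
\end{proof}

\subsection{Adjacent Moves}
We use $T_k$ for handles of index $k\leq m$, and $R$ for handles of index $m+1$.

\begin{lemma}\label{Lem: adjacent}
Let $1\leq k\leq m+1$. A cancelling pair of indices $k-1$ and $k$ sends $\Omega\in\Sk(S^n)$ to $c_k\Omega$ with $c_k>0$.
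\end{lemma}
\begin{proof}
By \eqref{Equ: mirror}, the first handle gives a positive combination of vectors $\bar z\cup z$ on the double of $X_k$, and $z=\Omega$ occurs. The second handle is attached along one half. If $k\leq m$, each $Z(\bar z\cup T_kz)$ is nonnegative by \eqref{Equ: form}, and it is positive for $z=\Omega$. If $k=m+1$, we have $Z(\bar z\cup Rz)=\langle Rz,Rz\rangle$, and $R\Omega\neq0$ because $Z(\Omega)\neq0$.
\end{proof}

We rescale $T_1,\dots,T_m,R$ by positive constants so that every $c_k=1$. Then \eqref{Equ: R} holds with a factor $\kappa>0$ on its right side.

\section{Test Manifolds}\label{Sec: test}

\subsection{Embeddings and Structures}
A handlebody \emph{of index $\leq e$} is built from the empty set by handles of index at most $e$. We use two standard facts. They follow from PL immersion theory \cite{HP64} and general position; see also \cite{Wall66}.

\begin{itemize}
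\item[(E1)] Let $Q$ and $V$ be manifolds of dimension $v$, with $Q$ a handlebody of index $\leq e$. If $2e<v$, every homotopy class of stable oriented bundle maps $TQ\to TV$ contains an embedding. If $2e+1<v$, this embedding is unique up to ambient isotopy.
\item[(E2)] Let $U$ be a handlebody of index $\leq e$, with $2e\leq\dim U$. A handle of index $\leq e$ attached to $U\times I$ can be isotoped to the form $h\times I$, where $h$ is a handle attached to $U$.
\end{itemize}
Both hold relative to a face on which the data are already given. Fact (E2) is (E1) applied to the attaching map, since $\partial U\to\partial(U\times I)$ is $(e-1)$-connected.

For an $n$-manifold $U$, write $DU=\bar U\cup U=\partial(U\times I)$. Let $U\to\BSPL$ classify the stable tangent bundle.

\begin{definition}\label{Def: test}
A functional $\lambda$ on $\Sk(DU)$ is \emph{positive} if $\lambda(\Omega)>0$ and $\lambda(\bar v\cup v)\geq0$ for all $b$ and all $v\in\Sk(U;b)$. A \emph{test manifold} for $Z$ is a simply connected $n$-dimensional handlebody $U_0$ of index $\leq d+1$ such that $\Sk(DU_0)$ has a positive functional, and $\pi_i(\BSPL,U_0)$ is finite for $i\leq d+1$.
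\end{definition}

Given a test manifold, put $M_0=DU_0$. Take the Moore--Postnikov factorization $U_0\to\Theta\to\BSPL$ in which the first map is $(d+1)$-connected and the fibre of the second has no homotopy above degree $d$. This fibre is connected, and its homotopy groups are finite.

A \emph{structure} on a manifold is a lift of its stable tangent bundle to $\Theta$. The map $M_0\to\Theta$ is $(d+1)$-connected, and $\partial U_0\to\Theta$ is $d$-connected. So (E1) has the following consequence for a handlebody $Q$ of index $\leq d$.
\begin{itemize}
\item[(E3)] If $\dim Q=N$, every structure on $Q$ is induced by an embedding in $M_0\times I$, unique up to isotopy. If $\dim Q=n$, the same holds for embeddings in $M_0$, and the embedding can be chosen in $U_0$. If $\dim Q=n-1$, every structure is induced by an embedding in $\partial U_0$.
\end{itemize}

\subsection{Existence of Test Manifolds}
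Let $U$ be a simply connected $n$-dimensional handlebody of index $\leq d+1$, and let $4\leq i\leq d+1$. An element $\sigma\in\pi_i(\BSPL,U)$ is a class of stably framed $(i-1)$-spheres in $U$. By (E1) we can attach an $i$-handle along it. Denote the result by $U(\sigma)$.

\begin{lemma}\label{Lem: induction}
Let $\mathcal P$ be a class of such handlebodies containing $D^n$. Suppose that for every $U\in\mathcal P$, every such $i$ divisible by $4$ and every $\sigma\in\pi_i(\BSPL,U)$, some $U(r\sigma)$ with $r\neq0$ lies in $\mathcal P$. Then some $U_0\in\mathcal P$ has $\pi_i(\BSPL,U_0)$ finite for all $i\leq d+1$.
\end{lemma}
\begin{proof}
The space $\BSPL$ is simply connected and of finite type, and its rational homology lies in degrees divisible by $4$ \cite{MM79}. Let $i$ be divisible by $4$. Suppose the handles of $U\in\mathcal P$ have indices in $\{0,4,\dots,i-4\}$, and $H_l(\BSPL,U;\mathbb Q)=0$ for $l<i$. The disc starts the induction, with $i=4$. If $i>d+1$ we are done, by the rational Hurewicz theorem. Otherwise that theorem gives $\pi_i(\BSPL,U)\otimes\mathbb Q\cong H_i(\BSPL;\mathbb Q)$. Attach handles one at a time along nonzero multiples of a basis, staying in $\mathcal P$. The relative rational homology then vanishes below degree $i+4$.
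\end{proof}

\begin{proposition}\label{Prop: test exists}
If $Z$ is also $k$-finite for all $k\equiv n+1\pmod4$, then it has a test manifold.
\end{proposition}
\begin{proof}
Let $\mathcal P$ consist of the $U$ for which $\Sk(DU)$ has a positive functional. It contains $D^n$, by (RP). Let $\lambda$ be positive for $U$, let $i$ and $\sigma$ be as in Lemma~\ref{Lem: induction}, and put $k=N-i$. Then $T_k$ exists by Proposition~\ref{Prop: move}. The double of the new handle of $U(r\sigma)$ is a copy of $X_k$, and surgery on it gives $DU$. Put $\lambda_r=\lambda\circ T_k$.

We first show that $\lambda_r(\bar v\cup v)\geq0$. Using bubbles, write $v=\sum_\delta v_\delta$, where $v_\delta$ carries a $(k-1)$-morphism $\delta$ on a generic cocore of the new handle, and the $\delta$ are pairwise inequivalent. Let $v^\circ_\delta$ be the rest of $v_\delta$, a vector on $U$. Terms with two different $\delta$ are killed by $T_k$, since no $k$-morphism joins them. For equal $\delta$,
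\[
T_k(\bar v_\delta\cup v_\delta)=\overline{v^\circ_\delta}\cup\omega v^\circ_\delta,\qquad \omega=\sum_{\alpha:\delta\to\delta}w(\alpha)[\alpha],
\]
where $\omega$ is read as a collar. Gluing $[\alpha]^*$ around the handle labelled by $\delta$ makes a bubble, which multiplies it by $\Tr\alpha/\Tr\delta$. By naturality of $T_k$, we get $\omega^*\omega=t\omega$ with $t>0$. So this term contributes $t^{-1}\lambda(\overline{\omega v^\circ_\delta}\cup\omega v^\circ_\delta)\geq0$.

It remains to find $r\neq0$ with $\lambda_r(\Omega)\neq0$. We have $\lambda_r(\Omega)=\sum_\alpha w(\alpha)\phi_\alpha(r)$, summing over representatives with boundary $p$. Here $\phi_\alpha(r)$ is the value of $\lambda$ on $[\alpha]$ placed along a framed sphere of class $r\sigma$ in $DU$. Such a sphere is unique up to isotopy by (E1).

Fix a small standard framed $S^{i-2}$ in $\partial U$. Let $v_r$ be $\alpha$ placed along a framed disc in $U$ with this boundary, which differs from the standard disc by $r\sigma$. Then $\phi_\alpha(r-r')=\lambda(\bar v_{r'}\cup v_r)$. So every $\phi_\alpha$ is a positive definite function on $\mathbb Z$. For the constant morphism $p$ it equals $\lambda(\Omega)$ identically. Hence
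\[
\sum_{r,r'=1}^{K}\lambda_{r-r'}(\Omega)\geq K^2\,w(p)\lambda(\Omega).
\]
If $\lambda_r(\Omega)$ vanished for all $r\neq0$, the left side would be linear in $K$. So Lemma~\ref{Lem: induction} applies.
\end{proof}

\begin{proposition}\label{Prop: converse}
If $Z$ is extendable, then it has a test manifold.
\end{proposition}
\begin{proof}
Let $\mathcal P$ consist of the $U$ with $\hZ(U\times I,\Omega)\neq0$. For these $U$, the functional $\hZ(U\times I,\cdot)$ is positive by Lemma~\ref{Lem: necessary} and unitarity. Let $U\in\mathcal P$, and let $i$ and $\sigma$ be as before. Add a trivial $(i-1)$-handle to $U$, obtaining $F$, and let $\sigma_0$ be the class of the new sphere. A handle attached along $\sigma_0+r\sigma$ cancels it, so the resulting manifold $F_r$ is homeomorphic to $U$.

Let $v_r$ be the state of $(F_r\times I,\Omega)$ with time boundary $F\times0$. It is nonzero, because gluing $F\times I$ to it gives $U\times I$. The state space is finite dimensional, so $\langle v_{r'},v_r\rangle\neq0$ for some $r\neq r'$. This inner product is the value of $F\times I$ with both handles attached. By a slide, a cancellation and (E2), that manifold is $U((r-r')\sigma)\times I$. So Lemma~\ref{Lem: induction} applies.
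\end{proof}

\section{Alterfold TQFT}\label{Sec: TQFT}

In this section we fix a test manifold $U_0$ and a positive functional $\lambda$ on $\Sk(M_0)$.

\subsection{Cobordisms of Low Index}
\begin{definition}
Let $M$ be a closed $n$-manifold with a structure. An embedded copy of $X'$ is a \emph{null tube} if its structure extends over $D^{m+1}\times D^{d+1}$. Let $\rSk(M)$ be the quotient of $\Sk(M)$ by all vectors with an element of some $J(b)$ in a null tube.
\end{definition}

By (E3), a null tube in $M_0$ is isotopic to the standard tube in a disc. Hence $\rSk(M_0)=\Sk(M_0)$. We orient the levels of a cobordism coherently and give them the restricted structure.

\begin{proposition}\label{Prop: Phi}
For a cobordism from $M$ to $M'$ with a structure, a handle decomposition of index $\leq m+1$ defines a map $\Phi:\rSk(M)\to\rSk(M')$. Handle moves among such decompositions do not change $\Phi$. Moreover, a trivial $(m+1)$-handle, followed by the $(d+1)$-handle along the new copy of $X'$, gives $\kappa$ times the identity.
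\end{proposition}
\begin{proof}
The copy of $X'$ created by an $(m+1)$-handle is a null tube, so $R$ gives a well defined vector in $\rSk$. Since $d+m<n$, any null tube can be isotoped off an attaching region, and it remains null after the surgery. So all the moves descend to $\rSk$. Let $\Phi$ be their composite.

Isotopies act trivially, and moves with disjoint supports commute. A cancelling pair is attached inside a disc, on which we may assume that the skein is $\Omega$. It therefore acts by $c_k=1$. The last statement follows from \eqref{Equ: R}, because the complement of the standard $X$ in $S^n$ is $X'$.
\end{proof}

\subsection{Evaluation in the Test Manifold}
Let $H$ be an $N$-dimensional handlebody of index $\leq d$ with a structure. Its handles give a vector $\eta_H=\Phi(1)\in\rSk(\partial H)$. Embed $H$ in the interior of $M_0\times I$ by (E3). The closure $C$ of the complement is a cobordism from $\partial H\sqcup M_0$ to $M_0$.

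\begin{definition}
A handle decomposition $\mathcal C$ of $C$ is \emph{good} if it has index $\leq d+1$ and $\Phi_{\mathcal C}(\eta_H\otimes v)=v$ for all $v\in\Sk(M_0)$.
\end{definition}

\begin{proposition}\label{Prop: good}
Good decompositions exist, and they all give the same map.
\end{proposition}
\begin{proof}
By (E2) and (E3) we may assume that $H=U\times[\frac13,\frac23]$ for a handlebody $U\subset M_0$, with the product handles. For each handle $h$ of $U$, attach $h\times[0,\frac13]$, whose index is one larger. The rest of $C$ is a cylinder, which identifies the new level with $M_0$ vertically. Together with the handles of $H$, these handles can be reordered into consecutive pairs $h\times[\frac13,\frac23]$, $h\times[0,\frac13]$. Each pair cancels by a vertical push. So this decomposition is good. We call it the \emph{vertical decomposition}.

Let $\mathcal C$ and $\mathcal C'$ be good and ordered. For an ordered decomposition $\mathcal D$ of $C$ with arbitrary indices, let $\mathcal D_-$ be its part of index $\leq d+1$. Consider the following property of $\mathcal D$:
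\begin{quote}
the complement of $\mathcal D_-$ in $C$ has a decomposition $\mathcal E$ of index $\leq d+2$ with $\Phi_{\mathcal E}\Phi_{\mathcal D_-}=\Phi_{\mathcal C}$.
\end{quote}
It makes sense because $d+2\leq m+1$, and it holds for $\mathcal C$. Moves within $\mathcal D_-$, or within its complement, preserve it. At the birth of a pair of indices $d+1$ and $d+2$, put the new $(d+2)$-handle at the start of $\mathcal E$. At the death of such a pair, put the lost $(d+1)$-handle at the start of $\mathcal E$. So all handle moves preserve the property, and it holds for $\mathcal C'$.

Thus $\Phi_{\mathcal C}=\Psi\Phi_{\mathcal C'}$ for an endomorphism $\Psi$ of $\Sk(M_0)$. Evaluating on $\eta_H\otimes v$ gives $\Psi v=v$.
\end{proof}

For $y\in\rSk(\partial H)$, define the operator $O_H(y)=\Phi_{\mathcal C}(y\otimes\cdot)$ on $\Sk(M_0)$, with $\mathcal C$ good. By (E3), the map $O_H$ depends only on the manifold $H$, its structure and the vector $\eta_H$. Stacking good decompositions in the direction of $I$ gives
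\begin{equation}\label{Equ: product}
O_{H\sqcup H'}(y\otimes y')=O_H(y)O_{H'}(y').
\end{equation}

\subsection{Quantum Invariant}
\begin{definition}
Let $(W,\ell)$ be a closed bulk vector with a structure $s$. Build $W$ from $\partial W$ by handles, attaching those of index $\leq m+1$ first. The remaining handles, read upside down, form a handlebody $H$ of index $\leq d$. The first handles give $\Phi(\ell)\in\rSk(\partial H)$. Put
\[
\cO(W,s,\ell)=\kappa^{-(-1)^d\chi(H)}\,O_H(\Phi(\ell)).
\]
\end{definition}

\begin{theorem}\label{Thm: invariant}
The operator $\cO(W,s,\ell)$ does not depend on the handle decomposition. It is multiplicative under disjoint union. For $W=D^N$ it equals $Z(\ell)$ times a fixed positive scalar.
\end{theorem}
\begin{proof}
By Proposition~\ref{Prop: Phi}, moves outside $H$ preserve $\Phi(\ell)$ and moves inside $H$ preserve $\eta_H$. It remains to treat the birth of a pair of indices $m+1$ and $m+2$. This replaces $H$ by the complement $H'\subset H$ of a trivial $(m+1)$-handle, and $\Phi(\ell)$ by $R\Phi(\ell)$.

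Upside down, $H'$ has one more $d$-handle than $H$, and $H$ is recovered from $H'$ by a cancelling $(d+1)$-handle. So $\chi(H')=\chi(H)+(-1)^d$ and $T_{d+1}\eta_{H'}=\eta_H$. Restrict the embedding of $H$ to $H'$. That $(d+1)$-handle, followed by a good decomposition for $H$, is then a good decomposition for $H'$. Hence
\[
O_{H'}(R\Phi(\ell))=O_H(T_{d+1}R\Phi(\ell))=\kappa\,O_H(\Phi(\ell)),
\]
which proves invariance. Multiplicativity follows from \eqref{Equ: product}. For $W=H=D^N$, we have $\ell=Z(\ell)\Omega/Z(\Omega)$ in $\Sk(S^n)$, and $O_H(\Omega)=O_H(\eta_H)$ is the identity.
\end{proof}

The space $\mathcal S(W)$ of structures has finitely many components. Each has finite homotopy groups, which vanish above degree $d$. For a component $s$ put $|s|=\prod_{i\geq1}|\pi_i(\mathcal S(W),s)|^{(-1)^i}$. Define
\[
\cO(W,\ell)=\sum_s|s|\,\cO(W,s,\ell),\qquad Z_0(W,\ell)=\lambda(\cO(W,\ell)\Omega).
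\]
Both are homeomorphic invariant, and $\cO$ is multiplicative.

\subsection{Reflection Positivity}
\begin{theorem}\label{Thm: RP}
For every linear combination $v$ of bulk vectors with a common time boundary, $Z_0(\bar v\cup v)\geq0$.
\end{theorem}
\begin{proof}
Let $(W_i,\ell_i)$ be finitely many bulk vectors with time boundary $F$, and put $W_{ij}=\bar W_i\cup_FW_j$. We identify the stable tangent bundles of $\bar W_i$ and $W_i$ by reflecting a trivial summand, just as for the two halves of $M_0$. A structure $s_{ij}$ on $W_{ij}$ is then a structure $s$ on $F$ with extensions $s_i$ over $W_i$ and $s_j$ over $W_j$. The weighted sum can be taken first over the fibres of $\mathcal S(W_{ij})\to\mathcal S(F)$ and then over the base \cite{Qui95}. The fibres are products and the weights are positive. So it suffices to fix $s$ and the $s_i$, and to show that the matrix
\begin{equation}\label{Equ: matrix}
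\lambda\bigl(\cO(W_{ij},s_{ij},\bar\ell_i\cup\ell_j)\Omega\bigr)
\end{equation}
is positive semidefinite.

Choose an ordered handle decomposition of $F$ relative to $\partial F$. Its handles of index $>m$ form, upside down, a handlebody $H_F$ of index $\leq d$. Thicken all handles of $F$ over a bicollar, and extend to a decomposition of each $W_i$. The handlebody for $W_{ij}$ is then $H_{ij}=\bar H_i\cup_{H_F}H_j$, where $H_i$ is built from a cylinder on $H_F$ by handles of index $\leq d$.

By (E2) and (E3), write $H_F=U_F\times I$ with an embedding $U_F\subset\partial U_0$ inducing $s$. By their relative forms, write $H_i=U_i\times I$ with an embedding $U_i\subset U_0$ which induces $s_i$ and meets $\partial U_0$ in $U_F$. Then $\bar U_i\cup U_j\subset M_0$ induces $s_{ij}$. Use its vertical decomposition.

The computation of $\cO(W_{ij},s_{ij},\bar\ell_i\cup\ell_j)\Omega$ now uses handles of two kinds. Those coming from $F\setminus H_F$ or from $U_F$ are attached along the mirror. They have index $\leq m$ and do not depend on $i$ or $j$, so \eqref{Equ: mirror} applies to them. Every other handle is attached on one side and depends only on that side, and its move commutes with reflection. For the move $R$ we choose representatives, and we use their reflections on the other side. Finally $\chi(H_{ij})=\chi(H_i)+\chi(H_j)-\chi(H_F)$. The result therefore has the form
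\[
\sum_a w_a\,\overline{v_{i,a}}\cup v_{j,a},\qquad w_a>0,\quad v_{i,a}\in\Sk(U_0;b_a),
\]
where $a$ runs over the labellings of the handles along the mirror. Positivity of $\lambda$ finishes the proof.
\end{proof}

\subsection{Multiplicativity}
If $U_0=D^n$, then $\cO$ is a scalar and $Z_0/\lambda(\Omega)$ is multiplicative. In general we pass to a character. Let $\mathcal R$ be the commutative $*$-algebra spanned by closed bulk vectors, under disjoint union and reflection.

\begin{lemma}\label{Lem: growth}
For every $a\in\mathcal R$ there is a constant $C_a$ such that $Z_0(a^ja')=O(C_a^j)$ for all $a'\in\mathcal R$.
\end{lemma}
\begin{proof}
Put $\|v\|^2=\lambda(\bar v\cup v)$ on $\Sk(U_0;b)$. Every collar acts boundedly. Indeed, it is a sum of products of collars $g$ supported over a ball of $\partial U_0$. For these, $g^*g$ lies in a finite dimensional $C^*$-algebra $E(x)$, so $C-g^*g=f^*f$ for some constant $C$ and some $f\in E(x)$.

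Next, finitely many vectors $v_r$ generate all $\Sk(U_0;b)$ under collars. To see this, push the handles of $U_0$ into its interior. Make the skein equal to $\Omega$ on the $0$-handle. Then, handle by handle, use bubbles to put a chosen representative on a generic core. There are finitely many choices, because the indices are at most $m$.

Use vertical decompositions with $U$ in the interior of $U_0$. Then $\cO(a)$ is induced by a natural family $G$ of endomorphisms of the spaces $\Sk(U_0;b)$. Write $Gv_r=\sum_{r'}g_{rr'}v_{r'}$ with collars $g_{rr'}$. By naturality $G^jv_r=\sum_{r'}g_{rr'}G^{j-1}v_{r'}$, so $\|G^jv\|=O(C_a^j)$ for every $v$. If $G'$ induces $\cO(a')$, then $|Z_0(a^ja')|\leq\|\Omega\|\,\|G^jG'\Omega\|$.
\end{proof}

\begin{proposition}\label{Prop: multiplicative}
For every $\zeta>0$ there is a multiplicative, homeomorphic invariant and reflection positive function $\hZ$ on closed bulk vectors which satisfies \eqref{Equ: ball}.
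\end{proposition}
\begin{proof}
By Theorem~\ref{Thm: RP}, $Z_0$ is a positive functional on $\mathcal R$, and $Z_0(1)>0$. For $h=\bar aa$, repeated use of the Cauchy--Schwarz inequality gives
\[
Z_0(h\bar ff)\leq Z_0(\bar ff)^{1-2^{-j}}\,Z_0(h^{2^j}\bar ff)^{2^{-j}},\qquad f\in\mathcal R .
\]
So $\mathcal R$ acts boundedly in the GNS representation, by Lemma~\ref{Lem: growth}. By Theorem~\ref{Thm: RP}, every element $\bar v\cup v$ acts as a positive operator. Thus any character of the generated commutative $C^*$-algebra is multiplicative and reflection positive. By Theorem~\ref{Thm: invariant}, its value on $(D^N,\ell)$ is a fixed positive multiple of $Z(\ell)$. Multiplying by $t^{\chi(W)}$, for a suitable $t>0$, preserves these properties and gives \eqref{Equ: ball}.
\end{proof}

\subsection{The Functor}
The last step is a reconstruction argument as in \cite{McW26}, using the trace inequality of \cite{CDMW23}. We include it for completeness.

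\begin{proposition}\label{Prop: functor}
The function $\hZ$ is the partition function of a unitary alterfold TQFT.
\end{proposition}
\begin{proof}
Take the linear category of time boundaries and bulk vectors, modulo the radical of $\hZ$. It is a rigid symmetric monoidal $*$-category with $\operatorname{End}(\emptyset)=\mathbb C$. Its categorical trace $\tr$ is computed by $\hZ$, so $\|f\|_2^2=\tr(f^*f)$ is a norm.

For endomorphisms $f$ and $g$ of an object, let $\Pi$ be the antisymmetrizer on its square. Then
\[
0\leq 2\|(f\otimes g^*)\Pi\|_2^2=\|f\|_2^2\|g\|_2^2-\|fg\|_2^2 .
\]
So left multiplication is bounded, and its operator norm is equivalent to $\|\cdot\|_2$. A $C^*$-algebra which is isomorphic to a Hilbert space is finite dimensional. By rigidity, all morphism spaces are then finite dimensional.

After adjoining direct sums and subobjects we have a symmetric tensor $C^*$-category with conjugates and simple unit. By the Doplicher--Roberts theorem \cite{DR89,Mug07}, such a category has a faithful symmetric monoidal $*$-functor to finite dimensional super Hilbert spaces. Every simple object has positive categorical dimension, so the functor lands in even spaces. We define the alterfold TQFT by applying this functor to the $B$-coloured part.
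\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm: main} and~\ref{Thm: criterion}]
Theorem~\ref{Thm: criterion} follows from Propositions~\ref{Prop: converse}, \ref{Prop: multiplicative} and~\ref{Prop: functor}. For $n\leq3$, Theorem~\ref{Thm: main} is the main theorem of \cite{Liu24}. For $n\geq4$, reduce to one class of $0$-morphisms as in \S\ref{Sec: skein}, and apply Proposition~\ref{Prop: test exists} and Theorem~\ref{Thm: criterion}.
\end{proof}

\begin{remark}
The finiteness of $\pi_i(\BSPL,U_0)$ was used only to sum over structures. If we take $U_0=D^n$ in any dimension, then $\cO(W,s,\ell)$ is a scalar, and the matrices \eqref{Equ: matrix} are still positive. So on stably framed manifolds we obtain a multiplicative and reflection positive partition function without the conditions modulo $4$.
\end{remark}

\section{Examples}\label{Sec: examples}

For $n\geq4$, give a link with $j$ components in $S^n$ the value $2^j$. This functional has one colour and describes the Wilson loops of $O(2)$. It satisfies the hypotheses of Theorem~\ref{Thm: main}, but it is not $(n-1)$-finite, since $O(2)$ has infinitely many irreducible representations. Foams give examples in which the infinite degrees can be chosen freely.

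\subsection{Foams}
Let $\mathcal K$ be a connected simplicial complex. A \emph{foam} is a stratification locally modelled on the dual decomposition of a simplex of $\mathcal K$ times a Euclidean space, with regions coloured by the vertices of that simplex. By transversality \cite{BRS76}, foams on $M$ modulo foams on $M\times I$ are the homotopy classes of maps $M\to\mathcal K$. This also holds relative to the boundary.

Suppose $\pi_n\mathcal K=\pi_N\mathcal K=0$, and let $\xi$ be a simplicial $N$-cocycle with values in $U(1)$. For a foam $\Lambda$ on an $N$-manifold, let $\xi(\Lambda)$ be the product of the values of $\xi$ on the oriented simplices at its vertices. For a foam $\ell$ on $S^n$ put $Z(\ell)=\xi(\Lambda)$, where $\Lambda$ is any foam on $D^N$ with boundary $\ell$. This is well defined and satisfies (HI).

If $\Lambda$ is a foam on $M\times I$ from $\ell$ to $\ell'$, a product on the sides, then
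\begin{equation}\label{Equ: foam}
\ell=\xi(\Lambda)\,\ell'\quad\text{in }\Sk(M;b).
\end{equation}
For a disc this follows by stacking fillings, and in general by cutting $\Lambda$ into layers. Also $Z(\bar\ell\cup\ell)=1$ for a foam on a disc. So $Z$ satisfies (RP), and its disc spaces have dimension at most one. Classes of $j$-morphisms are relative homotopy classes of maps. Hence, for $j<n$, the functional is $j$-finite exactly when $\pi_j\mathcal K$ is finite.

\subsection{Degrees up to the Middle}
\begin{proof}[Proof of Theorem~\ref{Thm: sharp}(1)]
Write $N=ak+j$ with $a\geq2$ and $0\leq j<k$. Let $\mathbb F$ be a countably infinite field of characteristic $2$, with a nontrivial additive character $\psi$. Take $\mathcal K=K(\mathbb F,k)^a$, with fundamental classes $\iota_1,\dots,\iota_a$, and
\[
\xi=\psi(\iota_1\cup \mathrm{Sq}^j\iota_2\cup\iota_3\cup\dots\cup\iota_a).
\]
Here $\mathrm{Sq}^j$ is extended $\mathbb F$-linearly on finite subcomplexes. The functional $Z$ is finite in every degree except $k$. Suppose that it is extendable.

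We first choose a manifold. The product $(\mathbb{RP}^2)^j$ embeds in $\mathbb R^{3j+1}$ \cite{ARS01}. Multiply it by $S^{k-1-j}$ if $j<k-1$. The result embeds in $\mathbb R^{2k+j-1}$. The product of the generators of its factors is a mod $2$ class of degree $k-1$ on which $\mathrm{Sq}^j$ is nonzero. Let $Y_0$ be the boundary of a regular neighbourhood. Restriction to $Y_0$ is injective in cohomology, by the Mayer--Vietoris sequence. By Poincar\'e duality there are $b,b'\in H^{k-1}(Y_0;\mathbb F_2)$ with $\langle b\cup\mathrm{Sq}^jb',[Y_0]\rangle=1$. The manifold $Y=Y_0\times(S^k)^{a-2}$ has dimension $n-1$ and embeds in $S^n$.

Let $M=Y\times S^1$. For $r=(r_2,\dots,r_a)\in\mathbb F^{a-1}$, let $\ell(r)$ be a foam on $M$ with $\iota_1=0$, with $\iota_2$ equal to $r_2b'$ times the generator of $S^1$, and with $\iota_3,\dots,\iota_a$ equal to $r_3,\dots,r_a$ times the generators of the spheres. Put $\ell(r)$ on one end of $M\times I$ and a constant foam on the other. Let $f(r)$ be the modulus of the partition function. By \eqref{Equ: foam} and Lemma~\ref{Lem: necessary}, it does not depend on the choice of $\ell(r)$.

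There is a homotopy from $\ell(r)$ to itself which sweeps out $r_1b$ in $\iota_1$. On it $\xi$ takes the value $\psi(r_1r_2\cdots r_a)$. If $r_2,\dots,r_a$ are all nonzero, we can make this value $-1$. Then $f(r)=0$ by \eqref{Equ: foam}.

Now fix all variables except $r_i$, and cut $M\times I$ along the equator of the corresponding sphere or circle. Put a class $t$ in one half and a class $t'$ in the other, keeping the foam on the cut fixed. This gives an infinite matrix of finite rank, whose entries have modulus $f$ at $r_i=t+t'$. If $f$ vanishes for all $r_i\neq0$, the matrix is diagonal, so $f$ also vanishes for $r_i=0$. Treating the variables in turn gives $f(0)=0$.

But $f(0)$ is the dimension of the state space of $Y\times I$ with constant boundary field. Pushing a bicollar of $Y\subset S^n$ into $D^N$ cuts the ball along $Y\times I$. The ball with the constant foam has value $\zeta\neq0$, so this state space is nonzero. This is a contradiction.
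\end{proof}

\subsection{The First Pontryagin Class}
\begin{proof}[Proof of Theorem~\ref{Thm: sharp}(2)]
Let $k=n-3$, so that $k>N/2$. Let $\mathcal K$ be a wedge of copies of $\partial\Delta^{k+1}$ indexed by $l\geq1$, and choose a $k$-simplex in each copy. In a foam on an $n$-manifold, the stratum coloured by the $l$-th chosen simplex is a normally framed $3$-manifold $L_l$. On $S^n$ or $D^n$ it inherits a stable framing.

Let $\mathrm{RT}_l$ be the unitary Reshetikhin--Turaev theory of $SU(2)$ at level $l$, regarded as a theory of stably framed $3$-manifolds \cite{BHMV95}. Its value on $S^3$ is nonzero. Changing the framing by a generator of $\pi_3(SO)$ multiplies the invariant by a root of unity $\theta_l$, and the orders of the $\theta_l$ are unbounded. Define
\[
Z=\prod_l\mathrm{RT}_l(L_l).
\]
This functional satisfies (HI) and (RP) and is $n$-finite, because each $\mathrm{RT}_l$ is a unitary TQFT. For $j<k$, a field $x$ on $D^j$ meets no $L_l$, so $E(x)=\mathbb C$. Two such fields with the same boundary cobound a foam $y$, since $\pi_j\mathcal K=0$. Moreover $E(y)\neq0$, since the trace of its unit is a product of values on $3$-spheres. So $Z$ is $j$-finite for all $j<k$. This covers all the other hypotheses of Theorem~\ref{Thm: main}.

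Choose $\phi:S^3\to SO(k-1)$ which generates the stable group $\pi_3(SO)$. Let $W_r$ be the $D^k$-bundle over $S^4$ with clutching function $\phi^r$. Its boundary has a section $S^4$. Put a small framed sphere $L_l=S^3$ near the south pole of this section, with the foam constant outside a tubular neighbourhood. Move it through the latitudes to the north pole. It arrives as a small sphere whose framing has changed by $\pm r$. Evaluating it in a disc at both ends gives $\Omega=\theta_l^{\pm r}\Omega$ in $\Sk(\partial W_r)$. For $r\neq0$ we can choose $l$ with $\theta_l^r\neq1$, so $\Omega=0$ there.

Suppose that $Z$ is extendable. Let $v_r$ be the state of $(D^4\times D^k,\Omega)$, with its time boundary $S^3\times D^k$ parametrized by $\phi^r$. It is nonzero, because gluing a copy of $S^3\times D^{k+1}$ to it gives the ball. For $r\neq r'$ we have $\langle v_{r'},v_r\rangle=\hZ(W_{r-r'},\Omega)=0$. This is impossible in a finite dimensional Hilbert space.
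\end{proof}

\begin{question}
For $n\geq16$, are the conditions $k=n-7,n-11,\dots$ above the middle dimension needed in Theorem~\ref{Thm: main}? Is any condition modulo $4$ above the middle needed when there are only finitely many colours and local shapes?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS01} P.~M. Akhmetiev, D.~Repov\v{s} and A.~B. Skopenkov, Embedding products of low-dimensional manifolds into $\mathbb R^m$, \emph{Topology Appl.} 113 (2001).

\bibitem{BHMV95} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, Topological quantum field theories derived from the Kauffman bracket, \emph{Topology} 34 (1995).

\bibitem{BRS76} S.~Buoncristiano, C.~P. Rourke and B.~J. Sanderson, \emph{A Geometric Approach to Homology Theory}, Cambridge University Press, 1976.

\bibitem{CDMW23} E.~Colafranceschi, X.~Dong, D.~Marolf and Z.~Wang, Algebras and Hilbert spaces from gravitational path integrals, arXiv:2310.02189.

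\bibitem{CO19} C.~C\'ordova and K.~Ohmori, Anomaly obstructions to symmetry preserving gapped phases, arXiv:1910.04962.

\bibitem{DR89} S.~Doplicher and J.~E. Roberts, A new duality theory for compact groups, \emph{Invent. Math.} 98 (1989).

\bibitem{DR18} C.~L. Douglas and D.~J. Reutter, Fusion 2-categories and a state-sum invariant for 4-manifolds, arXiv:1812.11933.

\bibitem{FL26a} Z.~Feng and Z.~Liu, G-equivariant Alterfold TQFT in any dimension, arXiv:2610.40041.

\bibitem{FL26b} Z.~Feng and Z.~Liu, A graph-relative state-sum TQFT from nonintersecting surfaces, arXiv:2612.20827.

\bibitem{HP64} A.~Haefliger and V.~Poenaru, La classification des immersions combinatoires, \emph{Publ. Math. IH\'ES} 23 (1964).

\bibitem{Hud69} J.~F.~P. Hudson, \emph{Piecewise Linear Topology}, Benjamin, 1969.

\bibitem{Jew75} R.~I. Jewett, Spaces with an abstract convolution of measures, \emph{Adv. Math.} 18 (1975).

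\bibitem{Kre99} M.~Kreck, Surgery and duality, \emph{Ann. of Math.} 149 (1999).

\bibitem{Liu24} Z.~Liu, Functional integral construction of topological quantum field theory, arXiv:2409.17103.

\bibitem{MM79} I.~Madsen and R.~J. Milgram, \emph{The Classifying Spaces for Surgery and Cobordism of Manifolds}, Princeton University Press, 1979.

\bibitem{MM20} D.~Marolf and H.~Maxfield, Transcending the ensemble: baby universes, spacetime wormholes, and the order and disorder of black hole information, \emph{JHEP} 08 (2020), 044.

\bibitem{McW26} J.~McNamara and Z.~Wang, Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories, arXiv:2607.01322.

\bibitem{MW12} S.~Morrison and K.~Walker, Blob homology, \emph{Geom. Topol.} 16 (2012).

\bibitem{Mug07} M.~M\"uger, Abstract duality theory for symmetric tensor $*$-categories, appendix to H.~Halvorson, Algebraic quantum field theory, in \emph{Philosophy of Physics}, North-Holland, 2007.

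\bibitem{Qui95} F.~Quinn, Lectures on axiomatic topological quantum field theory, in \emph{Geometry and Quantum Field Theory}, Amer. Math. Soc., 1995.

\bibitem{RS72} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{TV92} V.~G. Turaev and O.~Y. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, \emph{Topology} 31 (1992).

\bibitem{Wal06} K.~Walker, \emph{TQFTs}, notes, 2006.

\bibitem{Wal21} K.~Walker, A universal state sum, arXiv:2104.02101.

\bibitem{Wall66} C.~T.~C. Wall, Classification problems in differential topology IV: Thickenings, \emph{Topology} 5 (1966).

\bibitem{Wes26} G.~Wesley, Unitary TQFTs, unitary disk-like $n$-categories, and higher Hilbert spaces, arXiv:2609.19713.

\end{thebibliography}

\end{document}
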